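\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\fhat}[1]{\widehat{\chi_{#1}}}
\newcommand{\ev}[1]{\mathbf{e}_{#1}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\etab}{\boldsymbol{\eta}}

\title{Nearest Fourier zeros of regular polygons and bipyramids:\\ short proofs without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

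\begin{document}
\maketitle

\begin{abstract}
Georgiev, G\'omez-Serrano, Levitin, Platt, and Polterovich recently showed that, among centrally symmetric convex bodies of given volume, the ball does not maximise the distance from the origin to the zeros of the Fourier transform. This distance is unbounded in dimensions three and higher. In the plane, they ranked the disk and all regular polygons with an even number of sides by a computer-assisted argument. We give short proofs of these theorems in full, which can be checked by hand. The planar proof rests on two derivative formulae, one in the direction of the frequency and one in the number of sides.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{The distance to the nearest zero}

For a bounded convex domain $\Omega=-\Omega\subset\R^d$, put
\[
\fhat\Omega(\xib):=\int_\Omega\er^{\ir\xib\cdot\xb}\dd\xb=\int_\Omega\cos(\xib\cdot\xb)\dd\xb,
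\qquad
\kappa(\Omega):=\inf\{|\xib|:\ \xib\in\R^d,\ \fhat\Omega(\xib)=0\}.
\]
Then $\kappa(r\Omega)=\kappa(\Omega)/r$ for $r>0$, and for the unit ball $\kappa$ is the first positive zero $j_{d/2,1}$ of the Bessel function $J_{d/2}$. Write $\Omega^*$ for the centred ball with $|\Omega^*|=|\Omega|$.

Benguria, Levitin, and Parnovski \cite[Conjecture 2.2]{BLP09} conjectured that $\kappa(\Omega)\le\kappa(\Omega^*)$. This was refuted for every $d\ge2$ in \cite{GGLPP26}. The three theorems below are the main results of that paper (its Theorems 1.2, 1.5 and 1.7). Our contribution is a simpler way to prove them, which relies on none of its lemmas.

\subsection{Higher dimensions: bipyramids}

For $\alpha>0$, let
\[
\Omega_{\alpha,d}:=\{(x,\yb)\in\R\times\R^{d-1}:\ |x|+\alpha|\yb|<1\}.
\]
These bodies already appear in \cite[Remark 4.11]{BLP09}. We state the result with explicit constants.

\begin{theorem}\label{thm:highd}
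Let $d\ge3$ and $C_d:=1/(2\kappa(\Omega_{1,d}^*))>0$. For every $\alpha>0$,
\[
\kappa(\Omega_{\alpha,d})\ge\frac\alpha2=C_d\,\alpha^{1/d}\,\kappa(\Omega_{\alpha,d}^*).
\]
In particular, $\kappa(\Omega_{\alpha,d})>\kappa(\Omega^*_{\alpha,d})$ for $\alpha>C_d^{-d}$, and $\kappa$ is unbounded on centrally symmetric convex domains of any given volume.
\end{theorem}

\subsection{Two dimensions: regular polygons}

Let $\D$ be the unit disk, and let $P_{2n}$, $n\ge2$, be the centred regular $2n$-gon of area $\pi$.

\begin{theorem}\label{thm:chain}
For every $n\ge6$,
\[
\kappa(P_{2n})>\kappa(P_{2n+2})>\kappa(\D)>\kappa(P_{10})>\kappa(P_8)>\kappa(P_6)>\kappa(P_4).
\]
\end{theorem}

\begin{theorem}\label{thm:direction}
The zeros of $\fhat{P_{2n}}$ of modulus $\kappa(P_{2n})$ lie exactly in the directions of the side midpoints when $n$ is even, and exactly in the directions of the vertices when $n$ is odd.
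\end{theorem}

\subsection{Ideas of the proofs}

In \cite{GGLPP26}, Theorem~\ref{thm:highd} is obtained from positivity of the Fourier transform on the axis, a high-frequency estimate, and compactness. We note that a single convexity argument, the one behind P\'olya's criterion \cite{Po49}, gives positivity in a whole cylinder.

The original proof of Theorem~\ref{thm:direction} shows that one term of a Bessel series dominates all later terms. We use instead the classical expression for the Fourier transform of a polygon as a sum over its vertices; see, for example, \cite{Wu17}. For $P_{2n}$, this is a sum over the solutions of $T_n=\omega$, where $T_n$ is the Chebyshev polynomial and $\omega$ encodes the direction. Its derivative in $\omega$ is a single divided difference, whose sign and size can both be read off. Differentiating a sum over roots in this way, and then applying the Hermite--Genocchi formula, is a device used for entropy by Mitchison and Jozsa \cite{MJ04}. A similar alternative between vertices and midpoints is known for sums of powers of distances \cite{St75}.

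The original proof of Theorem~\ref{thm:chain} combines interval arithmetic for $2\le n\le21$ with an effective asymptotic expansion \cite[Theorem 4.6]{GGLPP26}. We keep two of its ideas: the Fourier transform is compared with its angular mean, and the area constraint makes the mean a cubic perturbation of that of the disk. However, we neither need nor reprove the expansion. We treat $n$ as a continuous parameter and bound the derivative of the mean directly, which handles all $n\ge6$ at once. Such an interpolation is familiar for eigenvalues of regular polygons; see \cite{CC26} for a recent instance. The square and the hexagon are solved exactly, and one Taylor inequality completes the cases of the octagon and the decagon.

\subsection{A note on the numerical input}

Throughout, $j:=j_{1,1}$, $\lambda:=j^2/4$ and $c:=-J_0(j)=-J_1'(j)$. The only numerical facts about Bessel functions that we use are
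\begin{equation}\label{eq:input}
3.67<\lambda<3.671,\qquad 0.402<c<0.403,\qquad J_2,J_3>0\ \text{ on }(0,5].
\end{equation}
They follow from the classical values $j\approx3.83171$, $J_1'(j)\approx-0.40276$, $j_{2,1}\approx5.13562$ and $j_{3,1}\approx6.38016$ in \cite[Table 9.5]{AS64}. All other arithmetic is elementary and appears in the text.

\subsection{Organisation of the paper}

Theorems~\ref{thm:highd}, \ref{thm:direction} and~\ref{thm:chain} are proved in \S\ref{sec:highd}, \S\ref{sec:direction} and \S\ref{sec:chain}, respectively. Appendix~\ref{app:bessel} contains one elementary lemma on the Fourier transform of the disk.

\section{Bipyramids in dimension $d\ge3$}\label{sec:highd}

\begin{proof}[Proof of Theorem~\ref{thm:highd}]
Put $\ell:=d-1\ge2$ and $g_b(r):=r^\ell\cos(br)$. The substitution $\yb=(1-|x|)\zb/\alpha$ gives
\[
\fhat{\Omega_{\alpha,d}}(u,\etab)=\frac2{\alpha^\ell}\int_{|\zb|<1}\int_0^1g_{\etab\cdot\zb/\alpha}(1-x)\cos(ux)\dd x\dd\zb .
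\]
If $|b|\le\frac12$ and $0<r\le1$, then
\[
r^{2-\ell}g_b''(r)=\bigl(\ell(\ell-1)-b^2r^2\bigr)\cos(br)-2\ell br\sin(br)
\ge\frac78\Bigl(\ell-\frac14\Bigr)-\frac\ell2>0.
\]
Since $g_b(0)=g_b'(0)=0$, integrating by parts twice gives
\[
\int_0^1g_b(1-x)\cos(ux)\dd x=\int_0^1g_b''(1-x)\,\frac{1-\cos(ux)}{u^2}\dd x>0,
\]
where the fraction means $x^2/2$ if $u=0$. So there are no zeros with $|\etab|\le\alpha/2$, and $\kappa(\Omega_{\alpha,d})\ge\alpha/2$. Finally, $|\Omega_{\alpha,d}|=\alpha^{-\ell}|\Omega_{1,d}|$, whence $\kappa(\Omega_{\alpha,d}^*)=\alpha^{1-1/d}\kappa(\Omega_{1,d}^*)$.
\end{proof}

\section{The direction of the nearest zeros: proof of Theorem~\ref{thm:direction}}\label{sec:direction}

\subsection{Notation}

Let $\ev\phi:=(\cos\phi,\sin\phi)$, and rotate $P_{2n}$ so that it has a vertex in the direction $\ev0$. Set
\[
\delta:=\frac\pi{2n},\qquad p:=\delta\cot\delta,\qquad q:=\delta\tan\delta,\qquad R^2:=p+q=\frac{2\delta}{\sin2\delta},
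\]
adding a subscript $n$ when necessary. The polygon has apothem $\sqrt p$, side $2\sqrt q$ and circumradius $R$. The squared distance to the origin along half a side is
\[
s=s(t):=p+qt^2,\qquad0\le t\le1,
\]
and the area normalisation takes the form
\begin{equation}\label{eq:area}
\int_0^1\frac{\mathrm dt}{s}=\frac{\arctan\sqrt{q/p}}{\sqrt{pq}}=1.
\end{equation}

We write $\xib=\rho\,\ev\phi$ with $\rho=j\sqrt\mu$, and define
\[
\Phi_n(\mu,\phi):=\frac1\pi\fhat{P_{2n}}(\xib),\qquad
a_n(\mu):=\frac1{2\pi}\int_0^{2\pi}\Phi_n(\mu,\phi)\dd\phi,\qquad
\mu_n:=\frac{\kappa(P_{2n})^2}{j^2}.
\]
Thus $\mu_n$ is the first positive zero of the continuous function $\min_\phi\Phi_n(\cdot,\phi)$, which equals $1$ at $\mu=0$. The counterpart of $\Phi_n$ for the disk is
\begin{equation}\label{eq:f}
f(\mu):=\frac{2J_1(j\sqrt\mu)}{j\sqrt\mu}=\sum_{k=0}^\infty\frac{(-\lambda\mu)^k}{k!\,(k+1)!}.
\end{equation}
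It vanishes at $1$ and is strictly decreasing on $[0,\frac32]$ by Lemma~\ref{lem:bessel}. The dependence of $\Phi_n$ on the direction will be measured by
\[
E_n(\mu):=\frac{4w^n}{(2n+2)!},\qquad\text{where}\quad w:=\frac{\rho^2R^2}4=\lambda\mu R^2 .
\]

\subsection{Plan of the proof}

We need a formula for the angular mean and a bound for the angular derivative.

\begin{lemma}\label{lem:mean}
We have
\begin{equation}\label{eq:mean}
a_n(\mu)=\int_0^1f(\mu s)\dd t.
\end{equation}
If $n\ge3$, then on the interval $0\le\mu\le1/p$ we have $w<5$, and $a_n$ is strictly decreasing and has a unique zero $\nu_n$. Moreover, $\mu_n\le\nu_n<1/p$.
\end{lemma}

By symmetry, $\Phi_n$ depends on $\phi$ only through $\omega:=\cos2n\phi$. The vertex directions correspond to $\omega=1$, and the midpoint directions to $\omega=-1$.

\begin{proposition}\label{prop:angular}
Let $n\ge2$ and $0<w<2n+1$. Then, for $-1<\omega<1$,
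\begin{equation}\label{eq:angular}
\Bigl(1-\frac w{2n+1}\Bigr)E_n(\mu)\le(-1)^n\frac{\partial\Phi_n}{\partial\omega}\le E_n(\mu).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:direction}]
For a square of side $\sqrt\pi$ parallel to the axes, the Fourier transform is $\prod_{k=1}^2 2\sin(\sqrt\pi\xi_k/2)/\xi_k$. Hence $\kappa(P_4)=2\sqrt\pi$, attained exactly in the midpoint directions.

For $n\ge3$, Lemma~\ref{lem:mean} allows us to apply \eqref{eq:angular} at $\mu=\mu_n$. So $\Phi_n(\mu_n,\cdot)$ attains its minimum, which is zero, exactly when $\omega=(-1)^{n+1}$.
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:mean} and Proposition~\ref{prop:angular}}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
The mean of $\er^{\ir\xib\cdot\xb}$ over $\phi$ is $J_0(\rho|\xb|)$, and $\int_0^rJ_0(\rho v)v\dd v=\frac12r^2f(\mu r^2)$. Cutting the polygon into $4n$ right triangles, we get
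\[
\pi a_n(\mu)=2n\int_0^\delta r^2f(\mu r^2)\dd\theta,\qquad r^2=p\sec^2\theta.
\]
The substitution $\tan\theta=t\tan\delta$ gives $r^2=s$ and $r^2\dd\theta=\delta\dd t$, which proves \eqref{eq:mean}.

If $n\ge3$ and $\mu\le1/p$, then $\mu s\le\mu R^2\le\sec^2\delta\le\frac43$. Hence $w\le\frac43\lambda<5$, and $a_n$ is strictly decreasing. Also $a_n(0)=1$, while $a_n(1/p)<0$ because $s/p>1$ for $t>0$. Finally, $\min_\phi\Phi_n\le a_n$ gives $\mu_n\le\nu_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:angular}]
The vertices $\mathbf v_k:=R\,\ev{2k\delta}$ make the angles $\theta_k:=2k\delta-\phi$ with $\xib$. Put
\[
x_k:=(\xib\cdot\mathbf v_k)^2=4w\cos^2\theta_k,\qquad y:=4w\cos^2\delta,\qquad C(x):=\cos\sqrt x.
\]
Apply the divergence theorem to the field $-\ir\rho^{-2}\xib\,\er^{\ir\xib\cdot\xb}$ and take real parts. The outer normal to the side $\mathbf v_k\mathbf v_{k+1}$ makes the angle $\theta_k+\delta$ with $\xib$, so for $\omega\ne-1$,
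\[
\fhat{P_{2n}}(\xib)=\frac1{\rho^2}\sum_{k=1}^{2n}\cot(\theta_k+\delta)\bigl(C(x_{k+1})-C(x_k)\bigr).
\]
Replacing $C$ by $C-C(y)$ does not change this sum. The coefficient belonging to the $k$th vertex is
\[
\frac{\cot(\theta_k-\delta)-\cot(\theta_k+\delta)}{\rho^2}=\frac{\sin2\delta}{\rho^2(\cos^2\delta-\cos^2\theta_k)}=\frac{\pi}{n(y-x_k)}.
\]
Since $x_{k+n}=x_k$, we obtain
\begin{equation}\label{eq:vertex}
\Phi_n=\frac1n\sum_{k=1}^nh(x_k),\qquad
h(x):=2\,\frac{C(x)-C(y)}{y-x}=-2\int_0^1C'\bigl(rx+(1-r)y\bigr)\dd r.
\end{equation}

For $|\omega|<1$, the numbers $x_k=2w(1+\cos2\theta_k)$, $1\le k\le n$, are distinct, and their average is $2w$. As $T_n(\cos2\theta_k)=\cos2n\theta_k=\omega$ and $T_n$ has leading coefficient $2^{n-1}$,
\[
\prod_{k=1}^n(x-x_k)=2w^n\Bigl(T_n\Bigl(\frac x{2w}-1\Bigr)-\omega\Bigr),
\qquad\text{so that}\qquad
\frac{\partial x_k}{\partial\omega}=\frac{2w^n}{\prod_{m\ne k}(x_k-x_m)}.
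\]
The Hermite--Genocchi formula (see \cite{dB05}) states that, for smooth $g$ and distinct $x_k$,
\[
\sum_{k=1}^n\frac{g(x_k)}{\prod_{m\ne k}(x_k-x_m)}=\frac1{(n-1)!}\,\mathbb E\,g^{(n-1)}\Bigl(\sum_k\tau_kx_k\Bigr),
\]
where $\tau$ is uniformly distributed on the simplex $\{\tau_k\ge0,\ \sum\tau_k=1\}$. Taking $g=h'$, we find
\begin{equation}\label{eq:exact}
(-1)^n\frac{\partial\Phi_n}{\partial\omega}=E_n(\mu)\,\mathbb E\,\Lambda(X),\qquad
\Lambda:=(-1)^{n+1}\frac{(2n+2)!}{(n+1)!}\,C^{(n+1)}.
\end{equation}
Here $X:=r\sum_k\tau_kx_k+(1-r)y\in[0,4w]$, where $r$ is independent of $\tau$ and has density $(n+1)r^n$ on $[0,1]$.

The power series $\Lambda(x)=1-\frac x{4n+6}+\cdots$ alternates. The ratio of its terms of degrees $m+1$ and $m$ has modulus $x/\bigl(2(m+1)(2n+2m+3)\bigr)$, which is less than $1$ for $m\ge1$ and $0\le x\le4w$. Therefore $1-\frac X{4n+6}\le\Lambda(X)\le1$. To deduce \eqref{eq:angular} from \eqref{eq:exact}, it remains to note that
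\[
\frac{\mathbb EX}{4n+6}=\frac{2w(n+1)+y}{(n+2)(4n+6)}\le\frac{w(n+3)}{(n+2)(2n+3)}\le\frac w{2n+1}.\qedhere
\]
\end{proof}

\section{Comparison of regular polygons}\label{sec:chain}

\subsection{Reduction to the angular mean}

\begin{corollary}\label{cor:test}
Let $n\ge3$ and $0<\mu\le1/p_n$.
\begin{enumerate}
\item[\textup{(i)}] If $a_n(\mu)>E_n(\mu)$, then $\mu_n>\mu$.
\item[\textup{(ii)}] If $a_n(\mu)<\bigl(1-\frac w{2n+1}\bigr)E_n(\mu)$, then $\mu_n<\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Integrate \eqref{eq:angular} between the minimum point $(-1)^{n+1}$ and $\omega$, and average over $\phi$. The distance between these two points is $1+(-1)^n\cos2n\phi$, which has mean $1$. Hence
\[
a_n-E_n\le\min_\phi\Phi_n\le a_n-\Bigl(1-\frac w{2n+1}\Bigr)E_n.
\]
The upper bound gives (ii). The lower bound decreases in $\mu$, which gives (i).
\end{proof}

\subsection{Dependence of the mean on the number of sides}

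Formulae \eqref{eq:area} and \eqref{eq:mean} make sense for every real $\delta\in(0,\frac\pi8]$, and in this range
\begin{equation}\label{eq:range}
0.94<p\le s\le R^2<1.12.
\end{equation}
We use $q=\delta\tan\delta$ as the parameter, and write $a(q,\mu)$ for the integral in \eqref{eq:mean}.

\begin{proposition}\label{prop:sides}
If $0<\delta\le\frac\pi8$ and $1\le\mu\le\frac43$, then $\partial_qa\ge q^2/300$. Consequently, for $n\ge4$ and these $\mu$,
\begin{equation}\label{eq:gap}
a_n(1)>0\qquad\text{and}\qquad a_n(\mu)-a_{n+1}(\mu)>\frac1{10\,(n+\frac12)^7}.
\end{equation}
\end{proposition}

\begin{proof}
We have $q\,\partial_qs=s-\sigma$, where $\sigma:=p-q\,\frac{\mathrm dp}{\mathrm dq}$ does not depend on $t$. Differentiating \eqref{eq:area} gives
\begin{equation}\label{eq:zero}
\int_0^1\frac{s-\sigma}{s^2}\dd t=0,\qquad\text{that is,}\qquad\sigma\int_0^1\frac{\mathrm dt}{s^2}=1.
\end{equation}
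By \eqref{eq:area} and the Cauchy--Schwarz inequality, $\int_0^1s^{-2}\dd t\ge1$ and $p+\frac q3=\int_0^1s\dd t\ge1$. Thus
\begin{equation}\label{eq:CS}
0<\sigma\le1\qquad\text{and}\qquad s-1\ge q\bigl(t^2-\tfrac13\bigr).
\end{equation}

In terms of the function $V(x)=x^2f'(x)+c$ of Lemma~\ref{lem:bessel},
\[
q\,\partial_qa=\int_0^1\mu f'(\mu s)(s-\sigma)\dd t=\frac1\mu\int_0^1\bigl(V(\mu s)-c\bigr)\frac{s-\sigma}{s^2}\dd t.
\]
By \eqref{eq:zero}, the constant $c$ subtracted in the last integral may be replaced by any other. We do this in two ways.

First, replace it by $V(\mu\sigma)$. Since $V'(x)=-\lambda xf(x)$, this yields
\[
\frac q\mu\,\partial_qa=-\lambda\int_0^1\frac{s-\sigma}{s^2}\int_\sigma^sxf(\mu x)\dd x\dd t.
\]
The right-hand side is nondecreasing in $\mu$, because $f$ decreases on $[0,\frac32]$. It therefore suffices to bound $\partial_qa$ at $\mu=1$.

Second, take $\mu=1$ and replace the constant by $0$. Let $\psi(u):=\min(u^3,u^3/2)$, which is an increasing function. By \eqref{eq:V} and \eqref{eq:CS},
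\[
q\,\partial_qa\ge\int_0^1\frac{V(s)}{s^2}(s-1)\dd t\ge\int_0^1\psi(s-1)\dd t\ge q^3\int_0^1\psi\bigl(t^2-\tfrac13\bigr)\dd t.
\]
The integrals of $(t^2-\frac13)^3$ over $[0,1]$ and $[0,\frac1{\sqrt3}]$ are $\frac{16}{945}$ and $-\frac{16}{945\sqrt3}$. So the last integral above equals $\frac8{945}\bigl(1-\frac1{\sqrt3}\bigr)>\frac1{300}$, as required.

Since $a(q,1)\to f(1)=0$ as $q\to0$, it follows that $a_n(1)>0$. Moreover, $q\ge\delta^2$ and $\frac{\mathrm dq}{\mathrm d\delta}\ge2\delta$ give $\partial_\delta a\ge\delta^5/150$. Substituting $\delta=\frac\pi{2x}$, and using $\pi^6>960$ and the convexity of $x^{-7}$, we get
\[
a_n(\mu)-a_{n+1}(\mu)\ge\frac{\pi^6}{9600}\int_n^{n+1}\frac{\mathrm dx}{x^7}>\frac1{10\,(n+\frac12)^7}.\qedhere
\]
\end{proof}

\subsection{The cases $2\le n\le5$}

\begin{lemma}\label{lem:upper}
Let $n\ge4$ and $\varepsilon:=p+\frac q3-1$. Then
\begin{equation}\label{eq:upper}
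0<a_n(1)\le\frac14\Bigl(\frac{4q^2}{45}-\varepsilon+\varepsilon^2\Bigr),
\end{equation}
and
\begin{equation}\label{eq:slope}
\frac13<-a_n'(\mu)<\frac12\qquad\text{for }0.99\le\mu\le1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bessel}(i), the function $xf(x)$ and its first three derivatives take the values $0$, $-c$, $0$, $\lambda c$ at $x=1$, and its fourth derivative is $-\lambda f''\le0$. Taylor's formula gives
\[
f(s)\le-c\,\frac{s-1}s+\frac{\lambda c}6\,\frac{(s-1)^3}s.
\]
By \eqref{eq:area}, the integral of $(s-1)/s$ vanishes, and hence also
\[
\int_0^1\frac{(s-1)^3}s\dd t=\int_0^1\bigl((s-1)^2-(s-1)\bigr)\dd t=\frac{4q^2}{45}+\varepsilon^2-\varepsilon.
\]
As $a_n(1)>0$ and $\lambda c/6<\frac14$, this proves \eqref{eq:upper}. Next,
\[
-a_n'(\mu)=\frac1{\mu^2}\int_0^1\bigl(c-V(\mu s)\bigr)\frac{\mathrm dt}s,
\]
and $0\le V(\mu s)<0.02$ by \eqref{eq:range} and \eqref{eq:V}. Now \eqref{eq:slope} follows from \eqref{eq:input} and \eqref{eq:area}.
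\end{proof}

\begin{proposition}\label{prop:small}
We have $\mu_2<\mu_3<0.99<\mu_4<0.9999<\mu_5<1$.
\end{proposition}

\begin{proof}
\emph{The square and the hexagon.} We have seen that $\kappa(P_4)=2\sqrt\pi$, so $\lambda\mu_2=\pi$. For $n=3$, Theorem~\ref{thm:direction} lets us take $\phi=0$. With $z:=\rho R$, formula \eqref{eq:vertex} becomes
\[
\Phi_3=\frac8{3z^2}\Bigl(\cos\frac z2-\cos z\Bigr)=\frac{16}{3z^2}\sin\frac{3z}4\sin\frac z4.
\]
The first zero is $z=\frac{4\pi}3$, and $R^2=\frac{2\pi}{3\sqrt3}$. Hence $\lambda\mu_3=2\pi/\sqrt3$, and $\pi<2\pi/\sqrt3<3.63<0.99\lambda$.

For the remaining two cases, $\tan\frac\pi8=\sqrt2-1$ and $\tan^2\frac\pi{10}=1-\frac2{\sqrt5}$ give the following values. The last column follows from \eqref{eq:upper} and the two columns before it.
\[
\begin{array}{c|cc|ccc}
\toprule
n&p&q&q<&\varepsilon>&a_n(1)<\\
\midrule
4&0.9480594\ldots&0.1626612\ldots&0.1627&0.00227&2.5\cdot10^{-5}\\
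5&0.9668827\ldots&0.1020765\ldots&0.1021&0.000908&4.9\cdot10^{-6}\\
\bottomrule
\end{array}
\]
We combine these with $a_n(1)>0$ and \eqref{eq:slope}, and apply Corollary~\ref{cor:test}.

\emph{The octagon.} For $0.99\le\mu\le1$ we have $4<w<4.1$. Thus $1-\frac w9>\frac12$ and $2\cdot10^{-4}<E_4=4w^4/10!<4\cdot10^{-4}$. Since
\[
a_4(0.99)>\tfrac1{300}\qquad\text{and}\qquad a_4(0.9999)<7.5\cdot10^{-5},
\]
we get $0.99<\mu_4<0.9999$.

\emph{The decagon.} For $0.9999\le\mu\le1$ we have $3.92<w<3.93$. Thus $1-\frac w{11}>0.64$ and $7.7\cdot10^{-6}<E_5=4w^5/12!<10^{-5}$. Since
\[
a_5(0.9999)>3\cdot10^{-5}\qquad\text{and}\qquad a_5(1)<4.9\cdot10^{-6}<0.64\cdot7.7\cdot10^{-6},
\]
we get $0.9999<\mu_5<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

In view of Proposition~\ref{prop:small}, it is enough to show that $\mu_n>\mu_{n+1}$ and $\mu_n>1$ for every $n\ge6$. We test the $2n$-gon at the zero $\nu:=\nu_{n+1}$ of the next mean. By Lemma~\ref{lem:mean} and \eqref{eq:gap},
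\[
1<\nu<1/p_{n+1}<1/p_n<\tfrac43\qquad\text{and}\qquad\mu_{n+1}\le\nu.
\]
For $P_{2n}$ at $\mu=\nu$ we have $w<\lambda\sec^2\frac\pi{12}<4$. Since $a_{n+1}(\nu)=0$, inequality \eqref{eq:gap} gives
\[
a_n(\nu)>\frac1{10\,(n+\frac12)^7}>\frac{4^{n+1}}{(2n+2)!}>E_n(\nu).
\]
For $n=6$ the middle inequality reads $14!>10\cdot26^7$, which holds because $14!>8.7\cdot10^{10}$ and $26^7<8.1\cdot10^9$. When $n$ increases by one, its left side is divided by at most $(15/13)^7<3$ and its right side by at least $60$, so it holds for all $n\ge6$.

By Corollary~\ref{cor:test}(i), $\mu_n>\nu\ge\max(1,\mu_{n+1})$.\qed

\appendix

\section{A Bessel function lemma}\label{app:bessel}

\begin{lemma}\label{lem:bessel}
Let $f$ be given by \eqref{eq:f}, and let $V(x):=x^2f'(x)+c$.
\begin{enumerate}
\item[\textup{(i)}] The function $f$ is strictly decreasing and convex on $[0,\frac32]$, and
\[
f(1)=0,\qquad f'(1)=-c,\qquad(xf)''=-\lambda f,\qquad V'=-\lambda xf.
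\]
\item[\textup{(ii)}] For $0.9\le x\le1.12$,
\begin{equation}\label{eq:V}
\tfrac12(x-1)^2\le\frac{V(x)}{x^2}\le(x-1)^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z:=j\sqrt x$. Termwise differentiation of \eqref{eq:f} gives
\[
f'=-\frac{J_2(z)}x,\qquad f''=\frac{zJ_3(z)}{2x^2},\qquad(xf)'=J_0(z),\qquad(xf)''=-\lambda f.
\]
Also $V'=x\,(xf)''$. Since $z<5$ for $x\le\frac32$, part (i) follows from \eqref{eq:input}.

For (ii), note that $V(1)=V'(1)=0$ and $V''=-\lambda J_0(z)$. On the given interval $|z-j|\le0.06j<\frac14$. We have $J_0'(j)=0$, and $|J_0''|\le1$ because $J_0(z)=\frac1\pi\int_0^\pi\cos(z\cos\theta)\dd\theta$. Hence $|J_0(z)+c|\le\frac1{32}$, and \eqref{eq:input} gives $\frac23\le\frac12V''\le\frac45$. Therefore $\frac23(x-1)^2\le V(x)\le\frac45(x-1)^2$, and it remains to use $\frac45<x^2<\frac43$.
\end{proof}

\end{document}
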